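\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}} \def\HH{{\mathbb H}}
\def\cG{\mathcal{G}} \def\cM{\mathcal{M}}
\def\cU{\mathcal{U}} \def\cF{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of abundance and incoherence]{Anomalous partially hyperbolic diffeomorphisms of unit tangent bundles: a short proof of abundance and incoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed hyperbolic surface. Bonatti, Gogolev, Hammerlindl and Potrie proved that every mapping class of $S$ is induced by an absolutely partially hyperbolic, stably ergodic diffeomorphism of $T^1S$, which for a pseudo-Anosov class can be taken robustly transitive and robustly dynamically incoherent. We give a short proof of this theorem.

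Partial hyperbolicity and robust transitivity are read off from the triangular decomposition of a $3\times3$ matrix. Incoherence follows from one inequality for the transverse measure of the pseudo-Anosov map. The proof uses no shadowing, periodic points, blenders or connecting lemma.

\medskip\noindent\textbf{Keywords:} partial hyperbolicity, geodesic flows, robust transitivity, stable ergodicity, dynamical coherence.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a diffeomorphism of a closed Riemannian $3$-manifold $M$. One calls $f$ \emph{partially hyperbolic} when $Df$ preserves a continuous splitting into line bundles $TM=E^u\oplus E^c\oplus E^s$ and some iterate $f^\ell$, $\ell\geq1$, satisfies at every point
\[
\|Df^\ell|_{E^s}\|<\min\{1,\|Df^\ell|_{E^c}\|\},\qquad
\max\{1,\|Df^\ell|_{E^c}\|\}<\|Df^\ell|_{E^u}\|.
\]
It is \emph{absolutely} partially hyperbolic when the three norms are separated by constants $\lambda_1<1<\lambda_2$ independent of the point. The bundles $E^s$ and $E^u$ are uniquely integrable. If $E^s\oplus E^c$ and $E^c\oplus E^u$ are tangent to $f$-invariant foliations, then $f$ is \emph{dynamically coherent}. In that case the two foliations intersect in an invariant foliation tangent to $E^c$.

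A property of $f$ is \emph{robust} if it holds on a neighborhood of $f$ in $\mathrm{Diff}^1(M)$. A smooth volume preserving $f$ is \emph{stably ergodic} if all the volume preserving $C^2$ diffeomorphisms in some $C^1$ neighborhood of $f$ are ergodic.

\subsection{The examples on unit tangent bundles}

Fix a closed oriented hyperbolic surface $(S,\mu)$. From now on $M=T^1S$, volume means the Liouville volume, and $\cG^t$ is the geodesic flow. A diffeomorphism $\phi$ of $S$ acts on oriented tangent directions by a diffeomorphism $T\phi$ of $M$. This defines a homomorphism $\iota\colon\cM(S)\to\cM(M)$ between the groups of orientation preserving mapping classes.

\begin{theo}\label{t.main}
For every $\varphi\in\cM(S)$ there is a smooth volume preserving diffeomorphism $h$ of $M$ such that, for all large $t$, the diffeomorphism $f_t=\cG^t\circ h\circ\cG^t$ has the following properties:
\begin{itemize}
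\item it lies in the class $\iota(\varphi)$ and is absolutely partially hyperbolic;
\item it is volume preserving and stably ergodic;
\item it is robustly topologically mixing, hence robustly transitive;
\item if $\varphi$ is pseudo-Anosov, it is robustly dynamically incoherent.
\end{itemize}
\end{theo}

This contains Theorems 1.1 and 1.2 of Bonatti, Gogolev, Hammerlindl and Potrie \cite{BGHP}, the second of which disproved a conjecture from \cite{HHU2}. We do not discuss their separate results on tori transverse to Anosov flows.

\subsection{Earlier proofs}

In \cite{BGHP} the class $\varphi$ is factored into Dehn twists. Each twist is realized in a different metric using \cite{BGP}, and the metrics are then joined by paths. A remark there, credited to L.~Flaminio, observes that one path from $\mu$ to $\phi^*\mu$ suffices. Our construction of $h$ is a continuous time version of that remark. The transversality condition on $h$ and the form of $f_t$ also come from \cite{BGHP}. Transverse maps for general Anosov flows are constructed in \cite{BM} by smoothing orbit equivalences.

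The main savings are in incoherence and in robust transitivity. For incoherence, \cite{BGHP} shows that shadowing gives a bijection between center leaves and geodesics, and then applies Nielsen--Thurston theory to a periodic center leaf. The later proof of Barthelm\'e, Fenley, Frankel and Potrie \cite{BFFP} covers the whole isotopy class. It uses a lift with four fixed points at infinity, a compact invariant set meeting every center-stable leaf, and a Lefschetz index argument. From \cite{BGHP} we keep the idea of following center leaves to infinity. We need only their forward endpoints, with no injectivity, no invariant leaf and no special lift. The inequality that replaces these steps is of the type used in Handel's global shadowing \cite{Ha}.

Robust transitivity is obtained in \cite{BGHP} by perturbation, through the closing and connecting lemmas and the creation of blenders. It can now also be deduced from the general theorem of Crovisier and Potrie \cite{CP}, which rests on such techniques, or from Yang's criterion \cite{Ya}, which requires a nonzero center exponent and rests on entropy along unstable foliations. We use the older mechanism of Ma\~n\'e \cite{Ma}, formalized as property SH by Pujals and Sambarino \cite{PS}: every unstable arc contains a point along whose orbit the center is expanded. Our observation is that for $f_t$ this follows from the value of $Dh$ at a single point, and that it works at a scale independent of $t$. Accessibility is proved by the degree argument of Grayson, Pugh and Shub \cite{GPS}; see \cite{FP} for a far more general result.

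Apart from textbook material (uniformization, Moser's trick, the cone criterion, Brouwer degree, the Morse lemma and measured foliations), we use two theorems:
\begin{itemize}
\item the horocycle flows of a closed hyperbolic surface are minimal \cite{He};
\item a volume preserving $C^2$ partially hyperbolic diffeomorphism with one-dimensional center is ergodic if it is \emph{accessible}, that is, if any two points are joined by a chain of stable and unstable arcs \cite{BW,HHU1}.
\end{itemize}
Both also underlie the original proof. No result of \cite{BGHP} or \cite{BGP} is used.

\subsection{Outline of the paper}

Section~\ref{s.criterion} computes the splitting and the rates of $f_t$ when $h$ is transverse, and Section~\ref{s.construction} constructs $h$. Section~\ref{s.incoherence} proves incoherence. Section~\ref{s.transitivity} proves ergodicity and mixing, and ends with the proof of Theorem~\ref{t.main}.

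\section{A matrix criterion for partial hyperbolicity}\label{s.criterion}

Let $\HH^2$ be the upper half-plane and $G=\mathrm{PSL}_2(\RR)$. We identify $x\in G$ with the image under $x$ of the unit vector at $i$ that points to $0$. Then $G=T^1\HH^2$, the base point of $x$ is $\pi(x)=x(i)$, and $M=\Gamma\backslash G$ with $\Gamma=\pi_1(S)$. Composition on the right with
\[
z\mapsto z+t,\qquad z\mapsto e^{-t}z,\qquad z\mapsto z/(1+tz)
\]
defines the unstable horocycle flow $X^u_t$, the geodesic flow $X^c_t=\cG^t$ and the stable horocycle flow $X^s_t$. Their generators form a left invariant frame $(X^u,X^c,X^s)$, which we declare orthonormal. All derivatives are written as matrices in this frame. We have
\begin{equation}\label{e.frame}
D\cG^t=\diag(e^t,1,e^{-t}),\qquad [X^c,X^u]=-X^u,\qquad [X^c,X^s]=X^s.
\end{equation}

\begin{defi}
A partially hyperbolic $C^1$ diffeomorphism of $M$ is \emph{$\eps$-aligned} if each $E^\sigma$, $\sigma=u,c,s$, is spanned by a continuous unit vector field $Y^\sigma$ with $\|Y^\sigma-X^\sigma\|<\eps$.
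\end{defi}

The fields $Y^u$ and $Y^s$ are uniquely integrable, so they generate continuous flows $Y^u_t$ and $Y^s_t$, on $M$ and on $G$. We will often use Gronwall's inequality in the following form. On a fixed time interval, a curve whose velocity is $\eps$-close to $X^\sigma$ stays within $O(\eps)$ of the $X^\sigma$-orbit of its initial point.

\begin{defi}
A diffeomorphism $h$ of $M$ is \emph{transverse} if the upper left minors $\Delta_1$ and $\Delta_2$ of $Dh$, of orders $1$ and $2$, vanish nowhere.
\end{defi}

By Gaussian elimination, a transverse $h$ has a continuous decomposition
\[
Dh=P^-\,\diag(d^u,d^c,d^s)\,P^+,
\]
where $P^-$ and $P^+$ are lower and upper triangular with ones on the diagonal. The functions $d^\sigma$ do not vanish. We call $d^c=\Delta_2/\Delta_1$ the \emph{multiplier} of $h$.

\begin{prop}\label{p.criterion}
Let $h$ be transverse. For large $t$, the map $f_t=\cG^t\circ h\circ\cG^t$ has a $C^1$ neighborhood $\cU_t$ in which every $f$ is isotopic to $h$, absolutely partially hyperbolic and $O(e^{-t})$-aligned. The norms of $Df(x)$ on $E^u$, $E^c$ and $E^s$ are, up to factors $1+O(e^{-t})$,
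\begin{equation}\label{e.rates}
e^{2t}|d^u(\cG^tx)|,\qquad |d^c(\cG^tx)|,\qquad e^{-2t}|d^s(\cG^tx)|.
\end{equation}
The implied constants depend only on $h$.
\end{prop}

\begin{proof}
Put $A=\diag(e^t,1,e^{-t})$ and $\Lambda=\diag(e^{2t}d^u,d^c,e^{-2t}d^s)$. With all functions evaluated at $\cG^tx$,
\[
Df_t(x)=(AP^-A^{-1})\,\Lambda\,(A^{-1}P^+A),
\]
and both outer factors are $\Id+O(e^{-t})$. Let $\cU_t$ consist of the diffeomorphisms $f$ isotopic to $h$ whose matrices satisfy $\|Df(x)Df_t(x)^{-1}-\Id\|<e^{-t}$ for all $x$. For $f\in\cU_t$ we then have
\[
Df=P\Lambda P',\qquad P,P'=\Id+O(e^{-t}).
\]

Thus $Df$ sends the cone of angle $\pi/4$ around $\langle X^u\rangle$ into the cone of angle $O(e^{-t})$, and does the same around $\langle X^u,X^c\rangle$. So does $Df^{-1}$ around $\langle X^s\rangle$ and $\langle X^c,X^s\rangle$. The cone criterion \cite[Appendix B]{BDV} gives continuous invariant bundles $E^u$, $E^{cu}$, $E^s$, $E^{cs}$ inside these four narrow cones. Set $E^c=E^{cu}\cap E^{cs}$. Each $E^\sigma$ makes an angle $O(e^{-t})$ with $\langle X^\sigma\rangle$.

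For a unit vector $v\in E^\sigma$, both $P'v$ and $\Lambda P'v=P^{-1}Df\,v$ make an angle $O(e^{-t})$ with $\langle X^\sigma\rangle$. Comparing their $X^\sigma$-coordinates gives \eqref{e.rates}. For large $t$ these rates are separated by $\lambda_1=e^{-t}$ and $\lambda_2=e^t$.
\end{proof}

\section{Geodesic flows of a varying metric}\label{s.construction}

We obtain $h$ by running the geodesic flow very fast while the metric changes.

\begin{prop}\label{p.construction}
For every $\varphi\in\cM(S)$, the class $\iota(\varphi)$ contains a smooth, volume preserving, transverse diffeomorphism $h$ with $|d^c|\not\equiv1$.
\end{prop}

\begin{proof}
Take a smooth $\phi\in\varphi$. For $\tau\in[0,1]$ let $\mu_\tau$ be the hyperbolic metric conformal to $(1-\tau)\mu+\tau\phi^*\mu$. This is a smooth path from $\mu$ to $\phi^*\mu$. Regard $M$ as the bundle of oriented tangent directions. Then each $\mu_\tau$ determines a frame $X^\sigma(\mu_\tau)$ and a Liouville form $m_\tau$ on $M$, and $T\phi$ carries those of $\mu_1$ to those of $\mu_0$.

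By Gauss--Bonnet the $m_\tau$ have equal total volume. Moser's trick \cite{Mo} gives an isotopy $k_\tau$, starting at the identity, with $k_\tau^*m_\tau=m_0$. Put $Z^\sigma_\tau=k_\tau^*X^\sigma(\mu_\tau)$, so that every $Z^c_\tau$ preserves $m_0$. For a large constant $\nu$, let $q_\tau$ be the isotopy generated by the time dependent field $\nu Z^c_\tau$, and set
\[
h=T\phi\circ k_1\circ q_1.
\]
This map preserves $m_0$ and is isotopic to $T\phi$.

Given a vector $v\neq0$, let $w(\tau)=(w_u,w_c,w_s)$ be the coordinates of $Dq_\tau v$ in the frame $Z_\tau$. The matrix of $Dh$ sends $w(0)$ to $w(1)$. The brackets in \eqref{e.frame} give
\[
\dot w=\nu\diag(1,0,-1)\,w-\Theta w,
\]
where $\Theta$ is the matrix of $\partial_\tau Z_\tau$ in the frame $Z_\tau$. It is bounded independently of $\nu$. Therefore the two forms $Q_\pm=w_u^2\pm w_c^2-w_s^2$ satisfy
\[
\dot Q_\pm\geq 2\nu(w_u^2+w_s^2)-C\|w\|^2
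\]
with $C$ independent of $\nu$. Where $Q_\pm=0$ we have $w_c^2\le w_u^2+w_s^2$, and so $\dot Q_\pm\geq(\nu-C)\|w\|^2$. Fix $\nu>C$. Then each of the conditions $Q_+>0$ and $Q_->0$ persists from $\tau=0$ to $\tau=1$.

Since $Q_-(X^u)>0$, the vector $Dh(X^u)$ has nonzero first coordinate. That is, $\Delta_1\neq0$. Since $Q_+$ is positive definite on $\langle X^u,X^c\rangle$, no nonzero vector of this plane is sent into $\langle X^s\rangle$. That is, $\Delta_2\neq0$. So $h$ is transverse.

If $|d^c|\equiv1$, take a divergence free vector field that vanishes at some point $p$ with linear part $\diag(0,1,-1)$. Compose $h$ on the left with its time $a$ map, for a small $a>0$. This keeps transversality, which is an open condition, and multiplies $d^c(h^{-1}p)$ by $e^a$.
\end{proof}

\begin{rema}
At the price of a deeper theorem, one gets a formula for a transverse $h$. By Labourie \cite{La} and Schoen \cite{Sc}, one can choose $\phi\in\varphi$ with $\phi^*\mu=\mu(B\,\cdot,B\,\cdot)$, where $B$ is symmetric and positive, $\det B=1$ and $d^\nabla B=0$. The Levi-Civita connection of $\phi^*\mu$ is then $B^{-1}\nabla B$, so $h=D\phi\circ B^{-1}$ is isometric on fibers and preserves the connection. Write $X^u=H+V$ and $X^s=H-V$, with $H$ horizontal and $V$ vertical. In the frame $(X^c,H,V)$ the derivative of $h$ at $v$ is $B\oplus1$, with $B$ written in the basis $(v,v^\perp)$. Hence $h$ preserves volume, $\Delta_1=(1+B_{22})/2>0$ and $\Delta_2=(1+B_{11})/2>0$. We will not use this.
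\end{rema}

\section{Dynamical incoherence}\label{s.incoherence}

In this section we prove the following.

\begin{prop}\label{p.incoherence}
There is $\eps_0>0$ such that, if $\varphi$ is pseudo-Anosov, no $\eps_0$-aligned diffeomorphism in $\iota(\varphi)$ preserves a foliation tangent to $E^c$.
\end{prop}

Let $I=[-\frac14,\frac14]\subset\partial\HH^2$. By Gronwall's inequality, $x^{-1}\circ Y^u_1(x)\in G$ is within $O(\eps_0)$ of the map $z\mapsto z+1$. We fix $\eps_0\le\frac1{10}$ so small that
\begin{equation}\label{e.eps}
y(I)\subset x\bigl([\tfrac12,\tfrac32]\bigr)\qquad\text{whenever } x\in G \text{ and } y=Y^u_1(x).
\end{equation}
Suppose that an $\eps_0$-aligned $f\in\iota(\varphi)$ does preserve a foliation tangent to $E^c$. Motion along the lifted leaves with velocity $Y^c$ is then a continuous flow $\psi_t$ on $G$.

\subsection{Endpoints of center leaves}

\begin{lemm}\label{l.endpoint}
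For every $x\in G$, the point $\pi\psi_t(x)$ converges as $t\to+\infty$ to a point $\xi(x)\in x(I)$. The map $\xi\colon G\to\partial\HH^2$ is continuous and onto.
\end{lemm}

\begin{proof}
Write $Y^c=a_uX^u+a_cX^c+a_sX^s$, so that $|a_u|$, $|a_c-1|$ and $|a_s|$ are less than $\frac1{10}$. For $\zeta\in\partial\HH^2$, the point $w(t)=(\psi_t(x))^{-1}(\zeta)$ solves
\[
\dot w=-a_u+a_cw+a_sw^2,
\]
with coefficients evaluated at $\psi_t(x)$. At $w=\pm\frac14$ the right side has the sign of $w$, so a solution can leave $I$ but cannot enter it. This says that the arcs $I_t=\psi_t(x)(I)$ decrease with $t$. While two solutions lie in $I$, their difference has logarithmic derivative $a_c+a_s(w_1+w_2)>\frac12$. Hence the $I_t$ shrink to a single point $\xi(x)$. The point $\pi\psi_t(x)$ is at distance $\log4$ from the geodesic joining the ends of $I_t$, so it converges to $\xi(x)$.

Any open neighborhood of $\xi(x)$ contains $\psi_t(x)(I)$ for some $t$. For $y$ near $x$ it also contains $\psi_t(y)(I)$, and hence $\xi(y)$. So $\xi$ is continuous. Since $\xi(x)\in x(I)$, the restriction of $\xi$ to a fiber of $\pi$ is homotopic to the homeomorphism $x\mapsto x(0)$. So $\xi$ is onto.
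\end{proof}

Replacing $f$ and $\varphi$ by their squares, we assume that $f$ preserves the orientation of $E^c$. Let $\phi\in\varphi$ be a pseudo-Anosov homeomorphism. Since $f\in\iota(\varphi)$, there are lifts $\tilde f\colon G\to G$ of $f$ and $\Phi\colon\HH^2\to\HH^2$ of $\phi$ with
\begin{equation}\label{e.bounded}
\sup_{x\in G}d(\pi\tilde fx,\Phi\pi x)<\infty.
\end{equation}
The map $\Phi$ is a quasi-isometry and extends to a homeomorphism of $\HH^2\cup\partial\HH^2$. As $\tilde f$ sends forward orbits of $\psi_t$ onto forward orbits, \eqref{e.bounded} gives
\begin{equation}\label{e.equivariant}
\xi\circ\tilde f=\Phi\circ\xi.
\end{equation}

\subsection{The transverse measure}

Let $\cF$ be the invariant measured foliation of $\phi$ for which $\phi$ multiplies the measure of transverse arcs by $\lambda>1$. Lift it to $\HH^2$, and let $\rho(z,z')$ be the infimum of the transverse measures of paths from $z$ to $z'$. This $\Gamma$-invariant pseudo-distance has three standard properties:
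\begin{enumerate}
\item[(P1)] $\rho(\Phi z,\Phi z')=\lambda\rho(z,z')$;
\item[(P2)] $\rho$ is bounded on $\{d(z,z')\le R\}$ for every $R$;
\item[(P3)] there are $o\in\HH^2$ and $\gamma\in\Gamma$ with $\rho(o,\gamma^ko)\to\infty$ as $k\to+\infty$.
\end{enumerate}
The first holds by definition and the second by compactness of $S$. For the third, take a closed curve transverse to $\cF$. Lift it to a line, let $o$ be a point of this line and let $\gamma$ translate it by one period. Nonsingular leaves separate $\HH^2$ and meet a transversal at most once (see \cite[Expos\'e 5]{FLP}). So $\rho(o,\gamma^ko)$ is $k$ times the measure of the curve.

\subsection{Proof of Proposition~\ref{p.incoherence}}

For $x,y\in G$ with $\xi(x)\neq\xi(y)$, let $b(x,y)$ be the point closest to $\pi x$ on the geodesic joining $\xi(x)$ and $\xi(y)$. It marks the place where the rays from $\pi x$ to these two endpoints separate. Define
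\[
N(x,y)=\rho\bigl(\pi x,b(x,y)\bigr),
\]
and put $N(x,y)=\infty$ if $\xi(x)=\xi(y)$.

In a hyperbolic right triangle, the vertex at the right angle lies within distance $1$ of the opposite side. So $b(x,y)$ lies within distance $1$ of all three sides of the triangle with vertices $\pi x$, $\xi(x)$, $\xi(y)$. Recall also that the points within distance $R$ of all three sides of a triangle, with or without ideal vertices, form a set whose diameter is bounded in terms of $R$.

\begin{claim}
There are $C>0$ and $x_0\in G$ such that
\begin{enumerate}
\item[(a)] $N(\tilde fx,\tilde fy)\geq\lambda N(x,y)-C$ for all $x,y$;
\item[(b)] $N(x,Y^u_1(x))\le C$ for all $x$;
\item[(c)] $N(x_0,y)\to\infty$ as $y\to x_0$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) By \eqref{e.equivariant} we may assume $\xi(x)\neq\xi(y)$. By the Morse lemma \cite[Chapter III.H]{BH}, $\Phi$ sends each geodesic segment, ray or line to within a uniform distance of the one joining the images of its endpoints. With \eqref{e.bounded} and \eqref{e.equivariant}, this shows that $\Phi b(x,y)$ is at uniformly bounded distance from the three sides of the triangle $\pi\tilde fx$, $\xi(\tilde fx)$, $\xi(\tilde fy)$. It is therefore at uniformly bounded distance from $b(\tilde fx,\tilde fy)$. Now (a) follows from \eqref{e.bounded}, (P1) and (P2).

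(b) Let $y=Y^u_1(x)$. By Lemma~\ref{l.endpoint} and \eqref{e.eps}, the isometry $x^{-1}$ sends $\pi x$ to $i$, sends $\xi(x)$ into $I$, and sends $\xi(y)$ into $[\frac12,\frac32]$. These intervals are compact and disjoint, so $d(\pi x,b(x,y))$ is uniformly bounded. Apply (P2).

(c) Since $\xi$ is onto, we can choose $x_0$ so that $\xi(x_0)$ is the attracting fixed point of the element $\gamma$ in (P3). Let $y\to x_0$ with $\xi(y)\neq\xi(x_0)$. Then $\xi(y)\to\xi(x_0)$ by continuity. So $b(x_0,y)$ leaves every compact set while staying within distance $1$ of the ray from $\pi x_0$ to $\xi(x_0)$. It is thus at bounded distance from a point $\gamma^ko$ with $k\to+\infty$. Apply (P2) and (P3).
\end{proof}

Fix $R>C$ with $\lambda R-C\geq R$. By (c) there is an unstable arc $J$ centered at $x_0$ such that $N(x_0,y)\geq R$ for all $y\in J$. By (a) and induction,
\[
N(\tilde f^nx_0,\tilde f^ny)\geq R\qquad\text{for all } y\in J \text{ and } n\geq0.
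\]
For large $n$ the arc $\tilde f^nJ$ contains $Y^u_1(\tilde f^nx_0)$. This contradicts (b). \qed

\section{Stable ergodicity and robust transitivity}\label{s.transitivity}

\subsection{Strong foliations close to horocycles}

We use the following consequence of Brouwer degree. Let $F$ be a smooth map from a cube in $\RR^3$ to $G$, with invertible derivative at an interior point $a$. Then there is $\delta>0$ such that the image of every continuous map uniformly $\delta$-close to $F$ contains the ball $B(F(a),\delta)$. The same $\delta$ works for all left translates of $F$.

\begin{lemm}\label{l.accessible}
For small $\eps$, every $\eps$-aligned diffeomorphism is accessible.
\end{lemm}

\begin{proof}
The map
\[
(a,\tau,b)\mapsto X^u_bX^s_\tau X^u_a(x)=x\begin{pmatrix}1+a\tau&a+b+ab\tau\\ \tau&1+b\tau\end{pmatrix}
\]
has invertible derivative at $(0,1,0)$. On $[-2,2]^3$ it is within $O(\eps)$ of the map $(a,\tau,b)\mapsto Y^u_bY^s_\tau Y^u_a(x)$. So, for small $\eps$, the accessibility class of every $x$ contains $B(X^s_1(x),\delta)$. Nearby points give overlapping balls, and hence lie in the same class. Since $M$ is connected, there is only one class.
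\end{proof}

A \emph{center arc} is any compact arc tangent to $E^c$. By Peano's theorem, one starts at every point. For such an arc $c$ we write
\[
W^u_\delta(c)=\{Y^u_a(z):z\in c,\ |a|\le\delta\}.
\]

\begin{lemm}\label{l.dense}
For every $r\in(0,1)$ there are $\eps>0$ and $L>1$ such that:
\begin{enumerate}
\item[(a)] every curve of length $L$ whose unit tangent is $\eps$-close to $X^u$ meets every ball of radius $r$ in $M$, and likewise for $X^s$;
\item[(b)] for an $\eps$-aligned diffeomorphism, every stable arc of length $L$ meets $W^u_1(c)$ for every center arc $c$ of length $r$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) By Hedlund's theorem and compactness, there is $L$ such that every horocycle arc of length $L$ meets every ball of radius $r/2$. Now choose $\eps$ by Gronwall's inequality.

(b) Parametrize $c$ on $[-\frac r2,\frac r2]$ as an integral curve of $Y^c$. On the cube $[-\frac r2,\frac r2]^3$, the map $(a,b,\tau)\mapsto Y^s_\tau Y^u_a(c(b))$ is within $O(\eps)$ of the map $(a,b,\tau)\mapsto X^s_\tau X^u_aX^c_b(c(0))$, which has invertible derivative at the origin. For small $\eps$ its image therefore contains $B(c(0),\delta)$, where $\delta$ depends only on $r$. So every point of this ball is joined to $W^u_1(c)$ by a stable arc of length at most $r/2$. Apply (a) with $\delta$ in place of $r$, and increase the resulting length by $r$.
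\end{proof}

\subsection{Expansion of center arcs}

\begin{prop}\label{p.mixing}
Let $h$ be transverse with $|d^c|\not\equiv1$. Then $f_t$ is robustly topologically mixing for all large $t$.
\end{prop}

\begin{proof}
We may assume that $|d^c(p)|>1$ at some point $p$. Otherwise we argue with $f_t^{-1}=\cG^{-t}\circ h^{-1}\circ\cG^{-t}$ and exchange stable and unstable: for the frame $(X^s,-X^c,X^u)$, the map $h^{-1}$ is transverse with multiplier $1/(d^c\circ h^{-1})$.

We first fix constants that do not depend on $t$. Choose $\kappa>1$ and $r_0\in(0,1)$ with $|d^c|>\kappa^2$ on $B(p,3r_0)$. Every $f\in\cU_t$ is $O(e^{-t})$-aligned, so \eqref{e.frame} gives
\begin{equation}\label{e.push}
D\cG^t\,Y^u=e^t\bigl(X^u+O(e^{-t})\bigr),\qquad \|D\cG^t\,Y^c\|\le K,
\end{equation}
where $K\geq1$ depends only on $h$. Put $r=r_0/K$, and take $\eps$ and $L$ from Lemma~\ref{l.dense}. Now let $t$ be large, let $f\in\cU_t$, and set
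\[
\Omega=\cG^{-t}\bigl(B(p,2r_0)\bigr).
\]

\smallskip\noindent\emph{Step 1. Every unstable arc $J$ of length $1$ contains a point whose forward orbit stays in $\Omega$.}
By \eqref{e.push} and Lemma~\ref{l.dense}(a), the curve $\cG^tJ$ meets $B(p,r_0)$. It therefore has a subarc of length $r_0$ in $B(p,2r_0)$. So $J\cap\Omega$ contains an arc of length at least $r_0e^{-t}$. By \eqref{e.rates}, $f$ stretches this arc by a factor of order $e^{2t}$. Hence $J\cap\Omega$ contains a compact arc whose image has length $1$. Repeating the argument with that image produces nested compact subarcs of $J$, and their intersection gives the point.

\smallskip\noindent\emph{Step 2. Every nonempty open set $U$ has a forward iterate containing $W^u_1(c)$ for some center arc $c$ of length $r$.}
Unstable arcs grow under iteration. So by Step~1, after replacing $U$ by an iterate, there is $x\in U$ whose forward orbit stays in $\Omega$. Choose a short center arc $c_0$ starting at $x$, and $\delta>0$, with $W^u_\delta(c_0)\subset U$.

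By \eqref{e.push}, a center arc of length at most $r$ that starts in $\Omega$ is mapped by $\cG^t$ into $B(p,3r_0)$. By \eqref{e.rates}, $f$ stretches such an arc by at least $\kappa$. Applying this to the initial part of $f^nc_0$ gives
\[
\operatorname{length}(f^{n+1}c_0)\geq\kappa\min\{r,\operatorname{length}(f^nc_0)\}.
\]
Thus $f^nc_0$ has length at least $r$ for all large $n$. For large $n$ we also have $f^nU\supset f^nW^u_\delta(c_0)\supset W^u_1(f^nc_0)$.

\smallskip\noindent\emph{Step 3. Mixing.}
Let $U$ and $V$ be nonempty open sets, and take $f^nU\supset W^u_1(c)$ as in Step~2. For every large $m$, the set $f^{-m}V$ contains a stable arc of length $L$. By Lemma~\ref{l.dense}(b) this arc meets $f^nU$. So $f^{n+m}U\cap V\neq\varnothing$ for every large $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}

Take $h$ from Proposition~\ref{p.construction} and let $t$ be large. The map $f_t$ is smooth and preserves volume. By Proposition~\ref{p.criterion}, every $f$ in its neighborhood $\cU_t$ lies in $\iota(\varphi)$, is absolutely partially hyperbolic and is $O(e^{-t})$-aligned.

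By Lemma~\ref{l.accessible} every such $f$ is accessible. It is therefore ergodic whenever it is $C^2$ and volume preserving \cite{BW,HHU1}, so $f_t$ is stably ergodic. By Proposition~\ref{p.mixing}, $f_t$ is robustly topologically mixing. If $\varphi$ is pseudo-Anosov, then by Proposition~\ref{p.incoherence} no $f\in\cU_t$ has an invariant center foliation, so none is dynamically coherent. \qed

\end{document}
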